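\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Symmetry with a curved Neumann boundary]{Symmetry of positive solutions of mixed boundary value problems with a curved Neumann boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

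\begin{abstract}
We consider positive solutions of $\Delta u+f(u)=0$ in a symmetric convex cap, with the Dirichlet condition on the base and the Neumann condition on the curved part. In the plane, we prove that all positive solutions are even, for every locally Lipschitz $f$, if and only if the curvature of the Neumann arc is nonincreasing away from the vertex. In every dimension, we prove axial symmetry and monotonicity in caps of paraboloids, hyperboloids and prolate spheroids. The proofs use a moving plane method in which the Neumann condition acts through a whole set of reflections at once. The method also shows that, in an ellipse or a prolate spheroid, a nonconstant least-energy solution of the Lin--Ni--Takagi problem peaks exactly at a most curved boundary point, for every diffusion coefficient.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background and motivation}
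Let $\Sigma\subset\R^n$ be a bounded domain whose boundary is split into two parts $\Gamma_D$ and $\Gamma_N$, and let $\nu$ be its outer unit normal. We ask which symmetries of this configuration are shared by all solutions of
\begin{equation}\label{P}
\begin{cases}
\Delta u+f(u)=0,\quad u>0&\text{in }\Sigma,\\
\partial_\nu u=0&\text{on }\Gamma_N,\\
u=0&\text{on }\Gamma_D,
\end{cases}
\end{equation}
where $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$ is arbitrary. If $\Gamma_N$ is empty and $\Sigma$ is convex, every reflection symmetry is inherited, by the theorem of Gidas, Ni and Nirenberg \cite{GNN79,BN91}. The question for mixed conditions is the starting point of Yao \cite{Yao26}, who traces it to Ni \cite{Ni11}.

Berestycki and Pacella \cite{BP89} proved radial symmetry in spherical sectors of opening at most $\pi$; see Zhu \cite{Zhu01} for larger openings. Later work treats circular cones \cite{CY18,YCL18}, super-spherical sectors \cite{YCG21}, sub-spherical sectors \cite{CLY21,Yao26}, kites \cite{MY26} and cylinders \cite{CWY23}. In all these papers the Neumann boundary lies on a cone or a cylinder, so in the plane it is made of straight segments. This is also the setting of the recent results of Bucur and Fragal\`a \cite{BF26} on linear problems. For spherical Neumann boundaries there are symmetry theorems for solutions of least energy; see \cite{Lin01,CL03,BWW05}.

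Curvature is a real obstruction. Ni and Takagi \cite{NT91,NT93} showed that, as the diffusion tends to zero, least-energy solutions of the Neumann problem concentrate at a maximum of the mean curvature. Other critical points of the mean curvature carry spikes too \cite{dPFW99}. A spike off the axis breaks the symmetry. Our main theorem says that, for planar caps, this is the only obstruction. We know of no earlier necessary and sufficient condition of this kind.

\subsection{Problem setting and main results}
Write $x=(x_1,x')\in\R\times\R^{n-1}$ and $\bi=(1,0,\dots,0)$. Our domains are cut from an open convex set $\cC\subset\{x_1>0\}$, the \emph{container}, which is symmetric about the $x_1$-axis and has its vertex at $V=0$. We use two classes of containers.

The \emph{planar containers} are the sets $\cC=\{x_1>g(x_2)\}$, where $g:\R\to\R$ is even and convex, $g(0)=0$, $g>0$ elsewhere, and $g\in C^3([0,\infty))$. A corner at $V$ is allowed. The \emph{quadric containers} are
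\begin{equation}\label{quadric}
\cC=\{x\in\R^n:\ x_1>0,\ |x|^2<2rx_1+k^2x_1^2\},\qquad r>0,\ k>0,\ n\ge2 .
\end{equation}
The boundary in \eqref{quadric} is a prolate spheroid if $k<1$, a paraboloid if $k=1$, and a sheet of a hyperboloid if $k>1$. The equator of the spheroid lies in the hyperplane $x_1=r/(1-k^2)$.

The container is cut by an open convex set $K$ such that
\begin{equation}\label{K}
x\in K,\quad y_1\le x_1,\quad |y|\le|x|\qquad\Longrightarrow\qquad y\in K .
\end{equation}
The basic example is a half-space $\{x_1<h\}$, which gives a cap with a flat base. Balls centered at $-a\bi$, $a\ge0$, are also allowed. We put
\[
\Sigma=\cC\cap K,\qquad \Gamma_N=\partial\cC\cap K,\qquad \Gamma_D=\partial\Sigma\setminus\Gamma_N,
\]
and assume that $\Sigma$ is nonempty and bounded. Let $\Gamma_N^*=\Gamma_N\setminus\{V\}$ if $n=2$, and $\Gamma_N^*=\Gamma_N$ if $n\geq3$. A solution is a function in $C(\overline\Sigma)\cap C^2(\Sigma)\cap C^1(\Sigma\cup\Gamma_N^*)$, and the Neumann condition is imposed on $\Gamma_N^*$.

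\begin{thm}\label{thmA}
Let $\cC$ be a planar container. The following are equivalent.
\begin{enumerate}[label={\rm(\alph*)}]
\item On each half of $\Gamma_N\setminus\{V\}$, the curvature is nonincreasing as one moves away from $V$.
\item For every $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$, every solution of \eqref{P} is even in $x_2$.
\end{enumerate}
If they hold, every solution satisfies $u_{x_1}<0$ in $\Sigma$ and $x_2u_{x_2}<0$ in $\Sigma\cap\{x_2\neq0\}$, and attains its maximum only at $V$.
\end{thm}

Thus caps of a parabola, a catenary or a circle have the symmetry property, while no cap of $x_1=x_2^4$ has it. A cap of an ellipse has it when centered at an end of the major axis. When centered at an end of the minor axis it does not, however shallow the cap and however round the ellipse. The case of zero curvature includes isosceles triangles and super-spherical sectors of opening less than $\pi$.

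\begin{thm}\label{thmB}
Let $n\ge2$ and let $\cC$ be a quadric container. If $k<1$, assume that $\Sigma\subset\{x_1<r/(1-k^2)\}$. For every $f\in\mathrm{Lip}_{\mathrm{loc}}(\R)$, every solution of \eqref{P} depends only on $x_1$ and $|x'|$, satisfies $u_{x_1}<0$ in $\Sigma$, and attains its maximum only at $V$.
\end{thm}

Our last result concerns the Lin--Ni--Takagi problem
\begin{equation}\label{LNT}
d\Delta u-u+u^q=0,\quad u>0\quad\text{in }\Sigma,\qquad \partial_\nu u=0\quad\text{on }\partial\Sigma,
\end{equation}
where $d>0$, $q>1$ and $(n-2)q<n+2$. A solution has \emph{least energy} if it minimizes $\int_\Sigma(d|\nabla v|^2+v^2)/\|v\|_{L^{q+1}}^2$ over $H^1(\Sigma)\setminus\{0\}$. The theorem of \cite{NT93} locates the peak in the limit $d\to0$. In spheroids we locate it exactly, for all $d$.

\begin{thm}\label{thmC}
Let $\Sigma$ be the whole spheroid \eqref{quadric}, with $0<k<1$ and $n\geq2$. For every $d>0$, every nonconstant least-energy solution of \eqref{LNT} depends only on $x_1$ and $|x'|$ and satisfies $u_{x_1}\neq0$ in $\Sigma$. Its maximum is attained at a single point, which is an end of the major axis.
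\end{thm}

\begin{rmk}
The Dirichlet boundary is restricted by \eqref{K}. The sub-spherical sectors of \cite{Yao26} do not satisfy this condition, so the theorem of that paper is not a special case of ours. For $n\ge3$ we do not characterize the containers with the symmetry property.
\end{rmk}

\subsection{Ideas of the proof}
Let $z^H$ be the reflection of $z$ in a hyperplane $H$. When $\Gamma_N$ is curved, the function $u(z)-u(z^H)$ satisfies no usable boundary condition. We study instead
\[
w(x,y)=u(x)-u(y)
\]
on all pairs whose perpendicular bisector belongs to a set $\cS$ of hyperplanes. Pushing a point of $\Gamma_N$ along the inner normal does not change $w$ to first order, but it tilts the bisector. If the bisector stays in $\cS$, the Neumann boundary does no harm in the maximum principle. The problem becomes geometric: one needs a continuous family of such sets $\cS$, which starts outside the domain and ends at the planes of symmetry.

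In the plane, let $\gamma$ parametrize $\partial\cC$ by arclength. For fixed $t$, the bisectors of the pairs $\gamma(t+\sigma),\gamma(t-\sigma)$ have a convex envelope when the curvature is monotone, and we use the lines that do not cut this envelope. For quadrics, the sets $\cS$ are essentially bounded by the tangent planes of confocal quadrics.

Sets of mirrors that are preserved by boundary reflection come from the theory of mirror couplings of Brownian motion \cite{BK00}. The closest precedent is the Lyapunov set that Atar and Burdzy \cite{AB08} built to study the second Neumann eigenfunction. One such set suffices for that linear problem, whereas an arbitrary $f$ calls for a whole family, joined by a continuation argument in the manner of \cite{BN91}. For two-point maximum principles, see for instance \cite{AC11}. The necessity of (a) uses the curvature effect of \cite{NT93}, with a localization in the spirit of \cite{dPF96,dPFW99}.

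\subsection{Organization of the paper}
Section \ref{s2} contains the maximum principle for pairs and two lemmas used to make inequalities strict. Section \ref{s3} sets up the continuation argument. The two implications of Theorem \ref{thmA} are proved in Sections \ref{s4} and \ref{s5}. Theorems \ref{thmB} and \ref{thmC} are proved in Sections \ref{s6} and \ref{s7}.

\section{Some preliminaries}\label{s2}

In this section and the next, $u$ is either a solution of \eqref{P} with $\Gamma_D\ne\emptyset$, or a nonconstant solution, of any sign, of the Neumann problem for $\Delta u+f(u)=0$ in a spheroid. In the second case we take $K=\R^n$. Since $K$ is open, \eqref{K} gives
\begin{equation}\label{Kstrict}
x\in\overline K,\quad y_1<x_1,\quad |y|<|x|\qquad\Longrightarrow\qquad y\in K .
\end{equation}
Both $x_1$ and $|x|$ increase strictly along the meridians of $\partial\cC$. Hence $\Gamma_N$ is a connected neighborhood of $V$ in $\partial\cC$, and it is dense in $\partial\cC\cap\overline K$.

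\subsection{Mirrors and admissible sets}
A \emph{mirror} is an element $H=(e,p)$ of $S^{n-1}\times\R$. We identify it with the oriented hyperplane $\{z\cdot e=p\}$ and write
\[
H^+=\{z\cdot e>p\},\qquad z^H=z-2(z\cdot e-p)e,\qquad D_H=\Sigma\cap\Sigma^H .
\]
Two distinct points $x,y$ determine the mirror $H(x,y)$ with
\[
e=\frac{x-y}{|x-y|},\qquad p=\frac{|x|^2-|y|^2}{2|x-y|}.
\]
For a set $\cS$ of mirrors, let
\[
P(\cS)=\{(x,y)\in\overline\Sigma\times\overline\Sigma:\ x\ne y,\ H(x,y)\in\cS\}.
\]
A vector $v$ is \emph{tangent} to $P(\cS)$ at $(x,y)$ if $(x,y)+s_lv_l\in P(\cS)$ for some sequences $s_l\downarrow0$ and $v_l\to v$. The tangent vectors form a closed cone.

\begin{defn}\label{adm}
A closed set $\cS$ of mirrors is \emph{admissible} if $e_1\ge0$ and $p>0$ on $\cS$, and the following holds. Whenever $(x,y)\in P(\cS)$ and $x,y\in\Sigma\cup\Gamma_N^*$ are not both in $\Sigma$, at least one of
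\[
(-\nu(x),0),\qquad (0,-\nu(y)),\qquad(-\nu(x),-\nu(y))
\]
is defined and is tangent to $P(\cS)$ at $(x,y)$.
\end{defn}

\subsection{The maximum principle for pairs}

\begin{lma}\label{MP}
There is $\delta>0$ with the following property. Let $\cS$ be admissible, and suppose that $w\le0$ at all $(x,y)\in P(\cS)$ such that
\begin{equation}\label{core}
\dist(x,\partial\Sigma)\ge\delta,\qquad\dist(y,\partial\Sigma)\ge\delta,\qquad|x-y|\ge\delta .
\end{equation}
Then $w\le0$ on $P(\cS)$.
\end{lma}

\begin{proof}
Let $c_0$ be a Lipschitz constant of $f$ on the range of $u$, let $R=\operatorname{diam}\Sigma$, and put $C_0=2+2R^2$ and $A=4n+2c_0C_0+1$. Fix a ball $B_\rho(z_0)\subset\Sigma$. By convexity, $(z-z_0)\cdot\nu(z)\ge\rho$ on $\Gamma_N^*$.

Take a smooth $\eta$, $0\le\eta\le1$, equal to $1$ within distance $\delta$ of $\partial\Sigma$ and supported within distance $2\delta$. Let $\omega$ be the Newtonian potential with $\Delta\omega=-A\eta$. Let $\chi\in C^2([0,R])$ satisfy $\chi(0)=\chi'(0)=0$ and $-A\le\chi''\le0$, with $\chi''=-A$ on $[0,\delta]$ and $\chi''=0$ on $[2\delta,R]$. As $\delta\to0$, we have $\omega\to0$ in $C^1(\overline\Sigma)$ and $\chi\to0$ in $C^1([0,R])$. Fix $\delta$ so small that
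\[
\phi_0(x,y)=1+|x-z_0|^2+|y-z_0|^2+\omega(x)+\omega(y)+\chi(|x-y|)
\]
takes values in $[0,C_0]$ and has derivative at most $-\rho$ along each vector in Definition \ref{adm}.

Suppose that $m=\sup_{P(\cS)}w>0$, and put $\lambda=m/(2C_0)$. Let $\phi=\phi_0$ if $n\ge3$, and $\phi=\phi_0+\eps\log(R/|y|)$ if $n=2$. In the plane, $y\cdot\nu(y)\le C|y|^2$ on $\Gamma_N^*$, because each half of $\Gamma_N$ is $C^2$ up to $V$. So for small $\eps$ the derivative of $\phi$ along the vectors in Definition \ref{adm} is still negative. There is a pair in $P(\cS)$ with $w>m/2$ and $y\neq V$, since moving both points of a pair equally toward their midpoint does not change the mirror. Hence, for small $\eps$, the supremum of $w-\lambda\phi$ over $P(\cS)$ is positive. It is attained at some $(x,y)\in P(\cS)$ with $w(x,y)>0$, and with $y\ne V$ if $n=2$.

Since $u(x)>u(y)$, we have $x\notin\Gamma_D$, that is, $x\in K$. Also $y_1\le x_1$ and $|y|<|x|$, so $y\in K$ and $x\neq V$. Thus $x,y\in\Sigma\cup\Gamma_N^*$. If they are not both in $\Sigma$, admissibility gives a tangent vector along which $w$ has derivative zero and $\phi$ has negative derivative. This contradicts maximality.

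So $x,y\in\Sigma$. With $H=H(x,y)$, the function $z\mapsto(w-\lambda\phi)(z,z^H)$ has a local maximum at $x$. One of the inequalities \eqref{core} fails, the Laplacian of $\chi(|z-z^H|)$ is $4\chi''$, and the logarithm is harmonic. Therefore
\[
-c_0m\le f(u(y))-f(u(x))\le\lambda(4n-A),
\]
which contradicts the choice of $A$.
\end{proof}

\subsection{Mirrors of symmetry}
We say that $H$ is a \emph{mirror of symmetry} of $u$ if $H$ meets $\Sigma$ and $u(z^H)=u(z)$ in $D_H$. The next two lemmas serve to exclude such mirrors.

\begin{lma}\label{lemD}
If $H$ is a mirror of symmetry with $e_1>0$ and $p>0$, then $D_H=\cC\cap\cC^H$.
\end{lma}

\begin{proof}
The convex set $\cC\cap\cC^H\cap H^+$ meets $K$. If it contained a point $x\in\partial K$, then $x\in\Gamma_D$, and $x^H\in\Sigma$ by \eqref{Kstrict}. By continuity, $0=u(x)=u(x^H)>0$, which is absurd. So this set lies in $K$. By \eqref{K} so does its mirror image, and by convexity $\cC\cap\cC^H\subset K$.
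\end{proof}

\begin{lma}\label{lemR}
Let $H$ be a mirror and let $B\in\partial\cC\setminus\{V\}$ be a limit of points of $\Gamma_N\cap\Sigma^H$. Let $\tau$ be a vector that is neither tangent nor normal to $\partial\cC$ at $B$. Then the following cannot hold:
\begin{equation}\label{oblique}
\text{for every $\xi$ with $\xi\cdot\tau>0$, one has $\partial_\xi u\le0$ in $D_H$ near $B$.}
\end{equation}
\end{lma}

\begin{proof}
Assume \eqref{oblique}. Since $\tau$ is not tangent, there are finitely many $\xi$ with $\xi\cdot\tau>0$ such that the cone $\{v: v\cdot\xi\le0\text{ for all these }\xi\}$ meets the tangent hyperplanes of $\partial\cC$ near $B$ only at $0$. Since $\tau$ is not normal, we may include among them two vectors $\xi^\pm$ with $\pm\xi^\pm\cdot\nu(B)>0$.

Take $z\in\Gamma_N\cap\Sigma^H$ close to $B$. Near $z$, the sets $D_H$ and $\Sigma$ coincide. The Neumann condition then gives $\nabla u=0$ on $\Gamma_N$ near $z$, so $u$ equals a constant $c$ there. From any $z'\in\Sigma$ close to $z$, short segments in the directions $\xi^+$ and $-\xi^-$ reach this part of $\Gamma_N$. They give $u(z')\ge c$ and $u(z')\le c$. Thus $u=c$ on an open set, $f(c)=0$, and $u\equiv c$ by unique continuation. This is a contradiction.
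\end{proof}

\section{The method of moving planes}\label{s3}

\begin{prop}\label{MMP}
Let $\cS_t$, $0<t\le T$, be sets of mirrors with the following properties.
\begin{enumerate}[label={\rm(A\arabic*)}]
\item The set $\{(t,H):H\in\cS_t\}$ is closed in $(0,T]\times S^{n-1}\times\R$. If $t<T$ and $H\in\cS_t$, then $\dist(H,\cS_{t'})\to0$ as $t'\downarrow t$.
\item $\cS_t$ is admissible for $t<T$.
\item If $t<T$ and $w\le0$ on $P(\cS_t)$, then $\cS_t$ contains no mirror of symmetry.
\item $w<0$ on $P(\cS_T)\cap(\Sigma\times\Sigma)$, which may be empty.
\end{enumerate}
Then for all $t<T$ we have $w\le0$ on $P(\cS_t)$, and $\partial_eu<0$ on $H\cap\Sigma$ for every $H=(e,p)\in\cS_t$.
\end{prop}

\begin{proof}
Call $t$ \emph{good} if $w<0$ on $P(\cS_t)\cap(\Sigma\times\Sigma)$. Suppose that $t<T$ and that $w\le0$ at the pairs of $P(\cS_t)$ satisfying \eqref{core}. By Lemma \ref{MP}, $w\le0$ on $P(\cS_t)$. For $H\in\cS_t$ meeting $\Sigma$, the nonpositive function $u(z)-u(z^H)$ solves a linear equation with bounded coefficients in the convex set $D_H\cap H^+$. By (A3) and the strong maximum principle it is negative. So $t$ is good, and Hopf's lemma gives $\partial_eu<0$ on $H\cap\Sigma$.

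The pairs satisfying \eqref{core} form a compact set. By the first part of (A1) and the previous paragraph, the set of good $t$ is therefore open in $(0,T]$. By the second part of (A1) and the previous paragraph, it contains the positive limits of its decreasing sequences. It contains $T$ by (A4). Hence it is all of $(0,T]$.
\end{proof}

\section{The proof for monotone curvature}\label{s4}

Let $\cC$ be a planar container and let $\gamma=(\gamma_1,\gamma_2)$ parametrize $\partial\cC$ by arclength, with $\gamma(0)=V$ and $\gamma_2$ increasing. Then $\Gamma_N=\gamma((-L,L))$ for some $L>0$. Put
\[
\bt(\varphi)=(\sin\varphi,\cos\varphi),\qquad\bn(\varphi)=(-\cos\varphi,\sin\varphi)=J\bt(\varphi),
\]
where $J$ is the rotation by $\pi/2$. For $s\ne0$ we have $\gamma'(s)=\bt(\theta(s))$ and $\nu(\gamma(s))=\bn(\theta(s))$, where $\theta$ is odd and nondecreasing and $|\theta|<\pi/2$. The curvature is $\kappa=\theta'$.

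In this section we assume (a). We replace the arcs of $\partial\cC$ beyond $\gamma(\pm L)$ by their tangent half-lines. By \eqref{K}, the points added to $\cC$ are not in $K$, so $\Sigma$, $\Gamma_N$ and the results of Section \ref{s2} are unaffected. Now $\kappa$ is nonincreasing on $(0,\infty)$, and there
\[
0<\theta\le\Theta:=\theta(L)<\pi/2 .
\]
By the symmetry of $\cC$, it will suffice to discuss mirrors with $e=\bt(\varphi)$, $0\le\varphi\le\pi/2$.

\subsection{The chords of the container}
Fix $t>0$. For $\sigma\ge0$ define $m,c,a,b,\rho,\psi$ by
\[
\gamma(t\pm\sigma)=m\pm c,\qquad\theta(t\pm\sigma)=a\pm b,\qquad c=\rho\,\bt(\psi),\quad\rho=|c|,
\]
with $\psi(0)=\theta(t)$. Let $I_\sigma$ be the chord joining $\gamma(t-\sigma)$ to $\gamma(t+\sigma)$. If $V$ is a corner, we regard $\sigma=t$ as a whole interval of parameter values, during which $\theta(t-\sigma)$ decreases from $\theta(0+)$ to $-\theta(0+)$. With this convention $a$ and $b$ are continuous, and $\bn(a-b)$ is always an outer normal at $\gamma(t-\sigma)$.

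The function $b$ is nondecreasing. The function $a$ is nonincreasing, because $\kappa(t+\sigma)\le\kappa(|t-\sigma|)$. For $\sigma\ge t+L$ we have $a=0$ and $b=\Theta$. Moreover
\begin{equation}\label{mc}
c'=\cos b\;\bt(a),\qquad m'=-\sin b\;\bn(a).
\end{equation}
So $c(\sigma)$ is a positive combination of the vectors $\bt(a(\sigma'))$ with $\sigma'\le\sigma$, and $\rho\psi'=\cos b\,\sin(a-\psi)$. It follows that
\begin{equation}\label{vogt}
\psi\ge a,\qquad \psi\text{ is positive and nonincreasing},\qquad\psi(\sigma)\to0\ \text{ as }\sigma\to\infty .
\end{equation}
For an arc not containing $V$, the first inequality is Vogt's theorem \cite{Vog14}.

Fix $e=\bt(\varphi)$ with $0<\varphi\le\pi/2$. If the line $\ell_\zeta=\{z\cdot\bn(\varphi)=-\zeta\}$ meets $\cC$, let $\mu(\zeta)$ be the value of $z\cdot e$ at the midpoint of $\ell_\zeta\cap\cC$. We call $\zeta$ the \emph{depth}. If $\varphi\ge\Theta$, then $\ell_\zeta\cap\cC$ is a half-line in the direction $e$, and we set $\mu=+\infty$.

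\begin{lma}\label{mid}
The function $\mu$ is nondecreasing. At a chord not ending at $V$, we have $\mu'=0$ if and only if the normals at its two ends are mirror images in its bisector. If $\varphi=\theta(s)$ with $s>0$, then $\mu\ge\gamma(s)\cdot e$.
\end{lma}

\begin{proof}
Let $\varphi<\Theta$, and let the chord have ends $\gamma(s_\pm)$ with $s_-<s_+$. Since $e_1>0$, we have $s_++s_->0$. By \eqref{vogt}, applied with $t=(s_++s_-)/2$,
\[
0<\theta(s_+)-\varphi\le\varphi-\theta(s_-)<\pi .
\]
The first two claims follow from $2\mu'=\cot(\theta(s_+)-\varphi)-\cot(\varphi-\theta(s_-))$. On $(0,\infty)$ the concave function $\theta$ increases strictly until it reaches $\Theta$. So if $\varphi=\theta(s)<\Theta$, the chords shrink to $\gamma(s)$ as their depth decreases, which gives the last claim.
\end{proof}

Consider a pair $(x,y)$ with mirror $(e,p)$, lying on $\ell_\zeta$. We say that it is of the \emph{first kind} if $x\in\partial\cC$ and $y\in\cC$. In that case $\mu(\zeta)<p$. It is of the \emph{second kind} if $x\in\cC$ and $y\in\partial\cC\setminus\{V\}$. In that case $\mu(\zeta)>p$.

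\subsection{The moving lines}
Let $H_\sigma$ be the mirror through $m$ with normal $\bt(\psi)$, that is, the bisector of $I_\sigma$. It contains the point
\[
Z(\sigma)=m+\tan b\;Jc .
\]
By \eqref{mc},
\begin{equation}\label{dZ}
Z(0)=\gamma(t),\qquad dZ=Jc\;d(\tan b)=\rho\,\bn(\psi)\;d(\tan b).
\end{equation}
In particular $Z(\sigma)$ equals a fixed point $Z_\infty$ for $\sigma\ge t+L$. A direct computation gives
\begin{equation}\label{base}
\big(Z(\sigma)-\gamma(t+\sigma)\big)\cdot\nu(\gamma(t+\sigma))=\rho\,\frac{\sin(\psi-a)}{\cos b}\ge0 .
\end{equation}
The inequality is strict for large $\sigma$, so $Z_\infty\notin\overline\cC$. Since $c_2\ge0$ and $0\le c_1\le t$, we also get from \eqref{dZ}
\begin{equation}\label{Zsize}
Z_1\le\gamma_1(t)\le t,\qquad 0<Z_2\le t(1+\tan\Theta).
\end{equation}

Let $E_t$ be the compact set consisting of the curve $Z$, its reflection in the $x_1$-axis, and the point
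\[
Q_t=\big(\gamma_1(t)+\gamma_2(t)\cos\theta(t)\big)\,\bi\in\cC .
\]
Define
\[
h_t(e)=\max_{z\in E_t}z\cdot e,\qquad\cS_t=\{(e,p):\ e_1\ge0,\ p\ge h_t(e)\}.
\]
The set $E_t$ depends continuously on $t$, so $h_t(e)$ is continuous in $(t,e)$. For $e_1\ge0$, \eqref{Zsize} and $\gamma(\pm t)\in E_t$ give
\begin{equation}\label{hsize}
\min\{\gamma_1(t),\gamma_2(t)\}\le h_t(e)\le Ct .
\end{equation}

\begin{lma}\label{face}
Let $H=(\bt(\varphi),p)\in\cS_t$ with $0\le\varphi\le\pi/2$, and let $F=E_t\cap H$.
\begin{enumerate}[label={\rm(\roman*)}]
\item If $\varphi>\theta(t)$, then $F\subset\{\gamma(t),Q_t\}$.
\item If $0<\varphi\le\theta(t)$, each point of $F$ equals $Z(\sigma)$ for some $\sigma$ with $H_\sigma=H$.
\item If $\varphi=0$, then $F\subset\{Z_\infty\}$.
\end{enumerate}
\end{lma}

\begin{proof}
Points of $F$ maximize $z\cdot e$ on $E_t$. A point of the reflected curve gives a smaller value than its original if $\varphi<\pi/2$, and a smaller value than $Q_t$ if $\varphi=\pi/2$. If $\varphi\le\theta(t)$, then
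\[
(Q_t-\gamma(t))\cdot e=\gamma_2(t)(\cos\theta(t)\sin\varphi-\cos\varphi)<0,
\]
so $Q_t\notin F$. Finally, $d(Z\cdot e)=\rho\sin(\psi-\varphi)\,d(\tan b)$. Thus $Z\cdot e$ increases while $\psi>\varphi$ and decreases while $\psi<\varphi$, strictly so unless $Z$ stands still. The lemma follows from \eqref{vogt}.
\end{proof}

\begin{lma}\label{visible}
Let $(x,y)$ have the mirror $H_\sigma$, and let $Z=Z(\sigma)$. If the pair is of the first kind, then $(Z-x)\cdot\nu(x)\ge0$. If it is of the second kind, then $(Z-y)\cdot\nu(y)\le0$.
\end{lma}

\begin{proof}
Write $H=H_\sigma=(e,p)$, so that $\varphi=\psi$. We claim that a pair of the first kind has strictly smaller depth than $I_\sigma$, and a pair of the second kind has strictly larger depth. If $I_\sigma$ passes through $\cC$, this follows from the monotonicity of $\mu$, since $\mu=p$ at $I_\sigma$. Otherwise $I_\sigma\subset\partial\cC$, $\varphi=\theta(t)$ and $p=\gamma(t)\cdot e$. Then $\mu\ge p$ by Lemma \ref{mid}, so there is no pair of the first kind, and every point of $\cC$ is deeper than $I_\sigma$. This proves the claim. If $b=0$, we are in the latter case with $Z=\gamma(t)$, and the lemma follows from convexity.

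Let $b>0$. The convex set $D=\overline\cC\cap\overline\cC{}^H$ contains $I_\sigma$. At $\gamma(t+\sigma)$ it has the outer normal $\bn(a+b)$, and also the mirror image of $\bn(a-b)$, which is $\bn(2\psi-a+b)$. Since $0\le\psi-a<\pi/2$, their bisector $\bn(\psi+b)$ is an outer normal too. It is orthogonal to
\[
Z-\gamma(t+\sigma)=\rho\big(\tan b\;\bn(\psi)-\bt(\psi)\big).
\]
By symmetry, $D$ lies in the angle with vertex $Z$ whose sides pass through the two ends of $I_\sigma$.

Let $z\in D$ be the point of the pair that lies on $\partial\cC$; we may assume $z\neq Z$. The ray from $Z$ through $z$ meets $I_\sigma$ at a point $z_*\ne z$, and $(z_*-z)\cdot\nu(z)\le0$ by convexity. For the first kind, $z$ lies between $Z$ and $z_*$. For the second kind, $z_*$ lies between $Z$ and $z$. This gives the two inequalities.
\end{proof}

The condition $H(x,y)\in\cS_t$ means that $x_1\ge y_1$ and $|x-z|\ge|y-z|$ for all $z\in E_t$. Equality holds in the latter exactly for $z\in F=E_t\cap H(x,y)$. Since $E_t$ is compact, for such a pair and small $s>0$ we have
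\begin{align}
H(x+s\xi,y)\in\cS_t&\quad\text{if $(x-z)\cdot\xi>0$ for all $z\in F$, and $e_1>0$ or $\xi_1>0$;}\label{movex}\\
H(x,y+s\xi)\in\cS_t&\quad\text{if $(y-z)\cdot\xi<0$ for all $z\in F$, and $e_1>0$.}\label{movey}
\end{align}

\begin{lma}\label{adm2}
The set $\cS_t$ is admissible for every $t>0$.
\end{lma}

\begin{proof}
By \eqref{hsize}, $p>0$ on $\cS_t$. Let $(x,y)$ be as in Definition \ref{adm}, with mirror $H=(\bt(\varphi),p)$ and $F=E_t\cap H$. It suffices to prove one of the following.
\begin{enumerate}[label={\rm(\arabic*)}]
\item $x\in\partial\cC$, and $(z-x)\cdot\nu(x)\ge0$ for all $z\in F$.
\item $y\in\partial\cC$, $\varphi>0$, and $(z-y)\cdot\nu(y)\le0$ for all $z\in F$.
\item $x,y\in\partial\cC$, and $\nu(x),\nu(y)$ are mirror images in $H$.
\end{enumerate}
Indeed, in case (1) we use \eqref{movex} with $\xi=-\nu(x)+\eps e$, noting that $\nu_1<0$, and let $\eps\downarrow0$. In case (2) we use \eqref{movey} with $\xi=-\nu(y)+\eps e$. In case (3), pushing both points inward does not move the mirror.

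If $\varphi=0$, then $x_1=y_1$ and $|x|>|y|$, so $y\in\cC$ and $x\in\partial\cC$. Hence (1) or (2) holds trivially when $F=\emptyset$. Assume now that $F\ne\emptyset$.

\emph{Case $0<\varphi\le\theta(t)$.} For pairs of the first or second kind, (1) or (2) follows from Lemmas \ref{face} and \ref{visible}. Suppose that $x,y\in\partial\cC$ and (3) fails. Then the chord $[y,x]$ passes through $\cC$, and $\mu'>0$ at this chord. So $\mu$ takes the value $p$ only there, and also takes values below $p$. If $H_\sigma=H$, then $I_\sigma\not\subset\partial\cC$, since otherwise $\mu\geq p$. Thus $I_\sigma=[y,x]$, and (1) follows from Lemma \ref{face} and \eqref{base}.

\emph{Case $\varphi=0$.} Here $F=\{Z_\infty\}$, and $H_\sigma\to H$ as $\sigma\to\infty$. For large $\sigma$, the pair $(x,x^{H_\sigma})$ is of the first kind and $Z(\sigma)=Z_\infty$. Lemma \ref{visible} gives (1).

\emph{Case $\varphi>\theta(t)$.} Here $F\subset\{\gamma(t),Q_t\}\subset\overline\cC$, so (2) holds as soon as $y\in\partial\cC$. We exclude pairs of the first kind by showing that $\mu\ge p$. This is clear if $\varphi\ge\Theta$. Otherwise $\varphi=\theta(s)$ with $s>t$, and $\mu\ge\gamma(s)\cdot e\ge\gamma(t)\cdot e$. Moreover $\gamma(s)\cdot e=M(s)\sin\varphi$, where $M=\gamma_1+\gamma_2\cot\theta$. We have $M'=(\sin\theta-\kappa\gamma_2)/\sin^2\theta\ge0$, because
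\[
\sin\theta(s)\ge\int_0^s\kappa\cos\theta\ge\kappa(s)\gamma_2(s).
\]
Hence $\mu\ge M(t)\sin\varphi\ge Q_t\cdot e$. Since $p$ equals $\gamma(t)\cdot e$ or $Q_t\cdot e$, we are done.
\end{proof}

\subsection{Proof that (a) implies (b) and the monotonicity}
We check the hypotheses of Proposition \ref{MMP}. The continuity of $h_t(e)$ gives (A1), and Lemma \ref{adm2} is (A2). By \eqref{hsize}, no mirror of $\cS_T$ meets $\Sigma$ when $T$ is large, which gives (A4).

For (A3), suppose that $w\le0$ on $P(\cS_t)$ and that $H=(\bt(\varphi),p)\in\cS_t$ is a mirror of symmetry. Let $\tau=(\cos\varphi,-\sin\varphi)$, which is parallel to $H$, and let $F=E_t\cap H$. We choose a point $B\in H\cap\partial\cC$ as follows.

If $\varphi=0$, let $B$ be the only such point. It lies in $K$ by \eqref{K}. Since $Z_\infty\notin\overline\cC$, Lemma \ref{face} shows that $B-z$ is a positive multiple of $\tau$ for $z\in F$.

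If $\varphi>0$, then $D_H=\cC\cap\cC^H$ by Lemma \ref{lemD}. So $H\cap\cC$ is a bounded chord, which crosses the $x_1$-axis. Let $B=\gamma(-s)$, $s>0$, be its lower end. Since $F\subset\{x_2\ge0\}$, again $B-z$ is a positive multiple of $\tau$ for $z\in F$. Also $0<\varphi+\theta(s)<\pi$, so $H$ is not normal to $\partial\cC$ at $B$.

In both cases $\tau$ is neither tangent nor normal at $B$. On the side where $H$ makes an acute angle with $\partial\cC$, the boundary points close to $B$ lie in $\cC^H$. They lie in $\Gamma_N\cap\Sigma^H$: for $\varphi=0$ because $B\in K$, and for $\varphi>0$ by $D_H=\cC\cap\cC^H$ and \eqref{Kstrict}, provided $B\in K$. If $\varphi>0$ and $B\in\partial K$, these points still lie in $\Gamma_N$, and $D_H$ coincides with $\Sigma$ near each of them; this is the only property of them used in the proof of Lemma \ref{lemR}.

For $x\in D_H\cap H^+$, the pair $(x,x^H)$ maximizes $w$ on $P(\cS_t)$. If $\xi\cdot\tau>0$ and $x$ is near $B$, then \eqref{movex} applies and gives $\partial_\xi u(x)\le0$. Reflection in $H$ preserves $u$ and $\tau$, so the same holds on the other side of $H$. This is \eqref{oblique}, which is impossible by Lemma \ref{lemR} and its proof. Thus (A3) holds.

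By \eqref{hsize}, every mirror with $e_1\ge0$ and $p>0$ belongs to $\cS_t$ for small $t$. Proposition \ref{MMP} gives
\[
u(x)\le u(y)\qquad\text{for all }x,y\in\overline\Sigma\text{ with }y_1\le x_1,\ |y|<|x| .
\]
Letting $y\to(x_1,-x_2)$ along the line $y_1=x_1$, we see that $u$ is even. The choices $e=(1,0)$ and $e=(0,\pm1)$ give $u_{x_1}<0$ and $x_2u_{x_2}<0$. Finally, if $x\in\overline\Sigma\setminus\{V\}$, then $u(x)\le u(\eps\bi)<u(V)$ for small $\eps>0$. \qed

\section{The proof for non-monotone curvature}\label{s5}

Suppose that (a) fails, so that $\kappa(s_0)<\kappa(s_1)$ for some $0<s_0<s_1<L$. We construct a solution that is not even. Put
\[
\Omega=\Sigma\cap\{x_2>\gamma_2(s_0)\},\qquad I=\Sigma\cap\{x_2=\gamma_2(s_0)\},\qquad G(v)=(v-1)_+^3 .
\]

\textbf{Step 1: a minimization problem.} Let $X$ be the space of functions in $H^1(\Sigma)$ that vanish on $\Gamma_D$. Define $\mathcal E_\eps(v)=\int(|\nabla v|^2+\eps^{-2}v^2)$ and
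\begin{align*}
m_\eps&=\inf\Big\{\mathcal E_\eps(v):\ v\in X,\ \eps^{-2}\int_\Omega G(v)=1\Big\},\\
m&=\inf\Big\{\mathcal E_1(U):\ U\in H^1(\R^2_+),\ \int_{\R^2_+} G(U)=1\Big\}.
\end{align*}
We call the constrained quantity the \emph{mass}. Since $G(\vartheta v)\ge\vartheta^3G(v)$ for $\vartheta\ge1$, in either problem
\begin{equation}\label{scale}
\text{mass at least }\mu\in[0,1]\quad\Longrightarrow\quad\text{energy at least $\mu^{2/3}$ times the infimum.}
\end{equation}
The infimum $m_\eps$ is attained by some $v_\eps\ge0$. It satisfies the mixed boundary conditions and
\begin{equation}\label{EL}
-\eps^2\Delta v_\eps+v_\eps=\lambda_\eps\mathbf 1_\Omega\,G'(v_\eps),\qquad 0<\lambda_\eps\le m_\eps/3 .
\end{equation}
The bound follows by testing with $v_\eps$, since $vG'(v)\ge3G(v)$. The function $v_\eps$ is positive in $\Sigma$. It is continuous on $\overline\Sigma$, because solutions of such mixed problems belong to $W^{1,s}$ for some $s>2$ \cite{Gro89}.

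If $v_\eps\le1$ on $I$, the maximum principle gives $v_\eps\le1$ in $\Sigma\setminus\Omega$. Then the factor $\mathbf 1_\Omega$ can be dropped, and by elliptic regularity $v_\eps$ solves \eqref{P} with
\[
f(v)=\eps^{-2}(\lambda_\eps G'(v)-v).
\]
It exceeds $1$ somewhere in $\Omega$ and nowhere in $\{x_2<0\}$, so it is not even. It remains to exclude that, along a sequence $\eps\to0$, there are $z_\eps\in I$ with $v_\eps(z_\eps)>1$. Assume that there are. We pass to subsequences freely.

\textbf{Step 2: charts that preserve area.} For $i=0,1$, small $|s|$ and small $\varrho\geq0$, put
\[
\Phi_i(s,\varrho)=\gamma(s_i+s)-l\,\nu(\gamma(s_i+s)),\qquad\text{where }\varrho=l-\tfrac12\kappa(s_i+s)\,l^2 .
\]
The area element is $(1-\kappa l)\,ds\,dl=ds\,d\varrho$, and $(1-\kappa l)^2=1-2\kappa\varrho$. For $W=v\circ\Phi_i$ we obtain
\begin{equation}\label{fermi}
|\nabla v|^2\circ\Phi_i=|\nabla W|^2+2\kappa(s_i)\,\varrho\,(W_s^2-W_\varrho^2)+O\big((s^2+\varrho^2)|\nabla W|^2\big).
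\end{equation}
Rescaling compactly supported functions on $\R^2_+$ and transporting them by $\Phi_1$, we get $m_*:=\lim m_\eps\le m$.

\textbf{Step 3: concentration at $\gamma(s_0)$.} Extend $v_\eps$ by zero to $\cC$. Put $\bar z_\eps=\gamma(s_0)$ if $|z_\eps-\gamma(s_0)|/\eps$ stays bounded, and $\bar z_\eps=z_\eps$ if it tends to infinity. The functions $U_\eps(z)=v_\eps(\bar z_\eps+\eps z)$ are bounded in $H^1$. Their domains converge to a half-plane in the first case and to $\R^2$ in the second. Let $U$ be their limit, locally weak in $H^1$ and locally strong in every $L^s$, $s<\infty$. On bounded sets, $U_\eps$ is a weak subsolution of $-\Delta U_\eps\le CU_\eps^2$ with the Neumann condition. The local sup estimate and $v_\eps(z_\eps)>1$ show that $U\not\equiv0$.

Let $\mu$ be the limit, as $\eps\to0$ and then $R\to\infty$, of the mass of $v_\eps$ in $B_{R\eps}(\bar z_\eps)$. Multiply $U_\eps$ by a cutoff that vanishes in $B_R$ and equals $1$ outside $B_{2R}$, and apply \eqref{scale}. In the limit,
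\[
m_*\ge\mathcal E_1(U)+(1-\mu)^{2/3}m_* .
\]
In particular $m_*>0$ and $\mu>0$. Since $\int G(U)\geq\mu$, in the half-plane case $\mathcal E_1(U)\ge\mu^{2/3}m$. In the other case, cutting $\R^2$ by a line that halves $\int G(U)$ gives $\mathcal E_1(U)\ge2^{1/3}\mu^{2/3}m$. As $m_*\le m$, we must be in the half-plane case, with $\mu=1$ and $\mathcal E_1(U)=m_*=m$.

Thus no energy is lost in the limit, and $U$ is a minimizer for $m$. Its even extension is a positive solution of $\Delta U-U+\lambda G'(U)=0$ in $\R^2$ that tends to zero at infinity. Such solutions are radial and strictly decreasing about some point \cite{GNN81}. By evenness, this point is on the boundary of the half-plane.

We also claim that $J_\eps=\int e^{|z|}(|\nabla U_\eps|^2+U_\eps^2)$ is bounded. Testing \eqref{EL} with $e^{|z|}U_\eps$ gives $J_\eps\le C\int e^{|z|}U_\eps^3$. The Sobolev inequality holds uniformly in the dilated containers, so
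\[
\int_{|z|>R}e^{|z|}U_\eps^3\le\|U_\eps\|_{L^3(|z|>R)}\,\|e^{|z|/2}U_\eps\|_{L^3}^2\le C\|U_\eps\|_{L^3(|z|>R)}\,J_\eps .
\]
Since no energy is lost, the last norm is uniformly small for large $R$. The claim follows.

\textbf{Step 4: moving the spike.} Cut off $v_\eps$ outside a small fixed neighborhood of $\gamma(s_0)$. By Step 3 this changes its energy and its mass by $O(e^{-c/\eps})$. Transport the result by $\Phi_1\circ\Phi_0^{-1}$ to a function $\tilde v_\eps\in X$ supported near $\gamma(s_1)$, in $\overline\Omega$. Areas are preserved, so $\tilde v_\eps$ has mass at least $1-O(e^{-c/\eps})$. By \eqref{scale}, $\mathcal E_\eps(\tilde v_\eps)\ge m_\eps-O(e^{-c/\eps})$. On the other hand, \eqref{fermi}, the strong convergence and the bound on $J_\eps$ give
\[
\mathcal E_\eps(\tilde v_\eps)=m_\eps+2\eps\big(\kappa(s_1)-\kappa(s_0)\big)\int_{\R^2_+}\varrho\,(U_s^2-U_\varrho^2)+o(\eps).
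\]
In polar coordinates about the center of $U$, the integral equals
\[
\int_0^\pi\sin\alpha\cos2\alpha\,d\alpha\int_0^\infty U'(R)^2R^2\,dR=-\frac23\int_0^\infty U'(R)^2R^2\,dR<0 .
\]
This contradiction completes the proof of Theorem \ref{thmA}. \qed

\section{The proof for quadrics}\label{s6}

Let $\cC$ be given by \eqref{quadric}, and let $u$ be as in Section \ref{s2}. For mirrors with $e_1\ge0$ and $p\ge0$, put
\[
s=(p-re_1)_+,\qquad\Lambda(e,p)=k^2p^2-s^2,\qquad\cS_t=\{e_1\ge0,\ p\ge0,\ \Lambda\ge t\}.
\]
The function $\Lambda$ is $C^1$. Where $s>0$, its level sets consist of tangent planes of quadrics confocal with $\partial\cC$. If $k<1$, let $T=k^2r^2/(1-k^2)$. This is the maximum of $\Lambda$, and $\cS_T$ consists of the equatorial mirror $(\bi,r/(1-k^2))$ alone. If $k\ge1$, take $T$ so large that no mirror of $\cS_T$ meets $\Sigma$. Note that $e_1=0$ occurs in $\cS_t$, $t>0$, only if $k>1$.

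\subsection{Admissibility}
Regard $\Lambda$ as a function of the pair $(x,y)$, and write $H=H(x,y)$. Differentiating $e$ and $p$, we find
\begin{equation}\label{gradL}
\nabla_x\Lambda=\frac{2Y(x)}{|x-y|},\qquad\nabla_y\Lambda=-\frac{2Y(y)}{|x-y|},
\end{equation}
where
\[
Y(z)=(k^2p-s)(z-pe)+rs(\bi-e_1e)=(k^2p-s)z+rs\,\bi-\Lambda e .
\]
The field $Y$ commutes with the reflection in $H$. If $0<\Lambda<T$, it has no zero outside $H$. Indeed, $Y\cdot e=(k^2p-s)(z\cdot e-p)$, and if $k^2p=s$, then $Y$ vanishes only for the equatorial mirror. So $\Lambda$ has no critical value in $(0,T)$. When $e_1=0$, it can be increased by increasing $p$. This proves (A1).

\begin{lma}\label{adm3}
The set $\cS_t$ is admissible for $0<t<T$.
\end{lma}

\begin{proof}
At $z\in\partial\cC$, the vector $N(z)=z-(r+k^2z_1)\bi$ is an outer normal, and $z\cdot N=rz_1$. We claim that for $(x,y)\in P(\cS_t)$,
\begin{equation}\label{signs}
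Y(x)\cdot N(x)\le0\ \text{ if }x\in\partial\cC,\qquad Y(y)\cdot N(y)\ge0\ \text{ if }y\in\partial\cC .
\end{equation}

Suppose first that $p\le re_1$. The difference between the values of $|z|^2-2rz_1-k^2z_1^2$ at $x$ and at $y$ is
\[
|x-y|\,\big(2(p-re_1)-k^2e_1(x_1+y_1)\big)<0,
\]
so $x\in\cC$. Also $Y(y)=k^2p\,(y-pe)$ and $pe\in\cC$. Thus \eqref{signs} follows from convexity.

Now let $p>re_1$. Consider the quadratic form
\[
\cQ(e,p)=(k^2-1)p^2+2rpe_1+r^2|e'|^2\qquad\text{on }\R^n\times\R,
\]
which equals $\Lambda+r^2$ at $H$. It is nonnegative on every hyperplane that meets $\overline\cC$. Indeed, if $z\in\overline\cC\setminus\{V\}$ and $z\cdot e=p$, then
\[
z_1\cQ(e,p)=\big(2r+(k^2-1)z_1\big)p^2-2rp\,z'\cdot e'+r^2z_1|e'|^2\ge0,
\]
because $|z'|^2\le z_1(2r+(k^2-1)z_1)$. For hyperplanes through $V$ the assertion is obvious.

Let $z\in\{x,y\}$ lie on $\partial\cC$, and let $\Pi=(N,rz_1)$ be the tangent hyperplane at $z$. The bilinear form of $\cQ$ satisfies $\cQ(\Pi;H)=r^2(z\cdot e-p)$ and $\cQ(\Pi)=0$. From $e\cdot N=(z\cdot e-p)+s-k^2z_1e_1$ we get
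\[
Y(z)\cdot N=r^2(k^2z_1e_1-s)-\Lambda\,e\cdot N=\cQ(\Pi;H)-(e\cdot N)\,\cQ(H).
\]
The mirror image of $\Pi$ is $\Pi-2(e\cdot N)H$. It passes through $z^H\in\overline\cC$, so
\[
0\le\cQ\big(\Pi-2(e\cdot N)H\big)=-4\,(e\cdot N)\;Y(z)\cdot N .
\]
By strict convexity, $e\cdot N>0$ if $z=x$, and $e\cdot N<0$ if $z=y$. This proves \eqref{signs}.

Now let $(x,y)$ be as in Definition \ref{adm}. If $x\in\partial\cC$, move $x$ in the direction $-\nu(x)+\eps Y(x)$. Otherwise move $y$ in the direction $-\nu(y)-\eps Y(y)$. If $\Lambda=t$, this increases $\Lambda$ strictly, by \eqref{gradL} and \eqref{signs}. If $e_1=0$, then $y\in\cC$, so it is $x$ that moves. In that case $k>1$ and $\nu_1(x)<0$, so $e_1$ increases. Letting $\eps\downarrow0$ proves the lemma.
\end{proof}

\subsection{Conclusion}

\begin{lma}\label{strict3}
The family $\cS_t$ satisfies {\rm(A3)}.
\end{lma}

\begin{proof}
Suppose that $w\le0$ on $P(\cS_t)$ and that $H\in\cS_t$ is a mirror of symmetry. For $z\in D_H\cap H^+$, the pair $(z,z^H)$ maximizes $w$ on $P(\cS_t)$. The Lagrange multiplier rule, followed by reflection, gives
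\begin{equation}\label{lag}
-\nabla u(z)=\mu_1(z)Y(z)+\mu_2(z)\,\bi,\qquad\mu_1,\mu_2\ge0,\quad z\in D_H\setminus H .
\end{equation}
Here $\mu_1=0$ unless $\Lambda=t$, and $\mu_2=0$ unless $e_1=0$. When both constraints are active, $Y(z)\cdot e\ne0$, so their gradients are independent.

If $e_1=0$, let $B$ be the point of $\partial\cC$ of the form $pe+B_1\bi$. It lies in $K$ by \eqref{K}, and the nearby points of $\Gamma_N\cap H^+$ lie in $\Sigma^H$. The vector $Y(B)=p\,((k^2-1)B_1+r)\,\bi$ is a positive multiple of $\tau=\bi$, which is neither tangent nor normal at $B$. So \eqref{lag} gives \eqref{oblique}, contrary to Lemma \ref{lemR}.

Let $e_1>0$. If $\Lambda>t$, then $u$ is constant in $D_H$ and hence in $\Sigma$, which is excluded. So $\Lambda=t<T$, and $H$ is not a hyperplane of symmetry of $\cC$. Therefore $\partial\cC\cap\cC^H$ is a nonempty open subset of $\partial\cC$. By Lemma \ref{lemD}, it contains an open piece of $\Gamma_N\setminus\{V\}$ near which $D_H$ coincides with $\Sigma$. The field $Y$ is radial about a point or constant, and $\partial\cC$ contains no segment and no open piece of a sphere. Hence this piece of $\Gamma_N$ contains a point $B$ at which $\tau=Y(B)$ is neither tangent nor normal. Again \eqref{lag} gives \eqref{oblique}, and the proof of Lemma \ref{lemR}, with $z=B$, gives a contradiction.
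\end{proof}

\begin{prop}\label{propQ}
Let $u$ be as in Section \ref{s2}. If $k<1$, suppose that $u(z)<u(z^H)$ in $D_H\cap H^+$ for the equatorial mirror $H$. Then $u$ depends only on $x_1$ and $|x'|$, it attains its maximum only at $V$, and $u_{x_1}<0$ in $\Sigma\cap\{(1-k)x_1<r\}$.
\end{prop}

\begin{proof}
The hypothesis is (A4), so Proposition \ref{MMP} applies. Its conclusion holds for all mirrors with $e_1\geq0$, $p\geq0$ and $\Lambda>0$, that is, with
\begin{equation}\label{union}
e_1\ge0,\qquad p>0,\qquad(1-k)p<re_1 .
\end{equation}
Taking $e=\bi$ gives the sign of $u_{x_1}$. Every mirror containing the $x_1$-axis, with either orientation, is a limit of mirrors satisfying \eqref{union}. This gives the axial symmetry.

Let $x\in\overline\Sigma\setminus\{V\}$. The mirror $H(x,V)$ has $e_1>0$ and $0<p/e_1=|x|^2/(2x_1)\le r+k^2x_1/2$. If $k<1$, the last quantity is at most $r/(1-k^2)<r/(1-k)$. So $H(x,\eps\bi)$ satisfies \eqref{union} for small $\eps>0$, and $u(x)\le u(\eps\bi)<u(V)$.
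\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
If $k<1$, the equatorial mirror does not meet $\Sigma$, so the hypothesis of Proposition \ref{propQ} is vacuous. In all cases $(1-k)x_1<r$ in $\Sigma$.
\end{proof}

\section{The proof for the Neumann problem}\label{s7}

Let $u$ be as in Theorem \ref{thmC}, let $H$ be the equatorial mirror, and write $u^H(z)=u(z^H)$.

\textbf{Step 1: polarization.} We use the standard argument, as in \cite{BWW05}. The function $u^*$ equal to $\min\{u,u^H\}$ in $\Sigma\cap H^+$ and to $\max\{u,u^H\}$ in the other half has the same norms as $u$. So it is a minimizer too, and it solves \eqref{LNT}. By the strong maximum principle, $u-u^*$ is either positive or identically zero in $\Sigma\cap H^+$. Hence $u-u^H$ does not change sign there. By the strong maximum principle again, it has a strict sign or vanishes identically.

\textbf{Step 2: $u$ is not even about the equator.} Suppose that $u=u^H$. The second variation gives
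\[
\mathcal B(\phi):=\int_\Sigma d|\nabla\phi|^2+\phi^2-qu^{q-1}\phi^2\ge0\qquad\text{whenever }\int_\Sigma u^q\phi=0 .
\]
In particular this holds for all $\phi$ that are odd about $H$. We adapt the instability argument of Casten--Holland and Matano \cite{CH78,Mat79}; see \cite{GW26} for other symmetry classes. In place of $|\nabla u|^2$ we use a classical quadratic integral of the ellipsoid \cite{Mos80}.

In this step only, put the origin at the center. If the semi-axes are $\alpha>\beta$, then $\beta^2=(1-k^2)\alpha^2$, and $\partial\Sigma=\{|x|^2-k^2x_1^2=\beta^2\}$ has the outer normal $N=x-k^2x_1\bi$. Let
\[
\xi=\nabla u,\qquad v=x_1\xi-\xi_1x,\qquad\Psi=k^2\alpha^2\xi_1^2+|v|^2 .
\]
We have $v_1=0$. The functions $\xi_1,v_2,\dots,v_n$ are odd in $x_1$ and solve the linearized equation, so
\begin{equation}\label{sumB}
0\le k^2\alpha^2\mathcal B(\xi_1)+\sum_{j\ge2}\mathcal B(v_j)=\frac d2\int_{\partial\Sigma}\partial_\nu\Psi .
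\end{equation}
On $\partial\Sigma$ we have $\xi\cdot N=0$ and $x\cdot N=\beta^2$. Hence
\[
v\cdot x=v\cdot N=-\beta^2\xi_1,\qquad v\cdot\xi=x_1(|\xi|^2-k^2\xi_1^2).
\]
Differentiation gives
\[
\tfrac12\partial_N\Psi=D^2u(N,W)+N_1\,v\cdot\xi-\xi_1\,v\cdot N,
\]
where $W=x_1v+(k^2\alpha^2\xi_1-v\cdot x)\bi=x_1v+\alpha^2\xi_1\bi$. Since $W\cdot N=0$, we may differentiate $\xi\cdot N=0$ along $W$. This yields
\[
D^2u(N,W)=-\xi\cdot W+k^2\xi_1W_1=-x_1\,v\cdot\xi-\beta^2\xi_1^2 .
\]
Altogether,
\[
\tfrac12\partial_N\Psi=-k^2x_1^2\,(|\xi|^2-k^2\xi_1^2)\le0 .
\]
By \eqref{sumB}, $\nabla u=0$ on $\partial\Sigma$ and $\mathcal B(u_{x_1})=0$. So $u_{x_1}$ minimizes $\mathcal B$ among odd functions, and therefore satisfies the Neumann condition as well. Its Cauchy data vanish, and $u_{x_1}\equiv0$ by unique continuation. Since $u$ is constant on $\partial\Sigma$, it is constant in $\Sigma$, a contradiction.

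\textbf{Step 3: conclusion.} We return to the coordinates of \eqref{quadric}. Replacing $u$ by $u^H$ if necessary, we have $u<u^H$ in $\Sigma\cap H^+$. By Proposition \ref{propQ}, $u$ is axially symmetric, attains its maximum only at $V$, and satisfies $u_{x_1}<0$ where $x_1<r/(1-k)$. This region contains $\Sigma\setminus H^+$. The function $-u^H$ solves a Neumann problem with a locally Lipschitz nonlinearity and satisfies the same hypothesis. Applying Proposition \ref{propQ} to it gives $u_{x_1}<0$ in $\Sigma\cap H^+$. This proves Theorem \ref{thmC}. \qed

\end{document}
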